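# Boson Stars with a Single Killing Vector: Existence at Every Central Density in All Odd $D\ge5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that asymptotically anti-de Sitter boson stars with a single helical Killing vector exist in every odd dimension $D\ge5$, for every central energy density and with any number of radial nodes. For each node number they include a connected family that starts at a normal mode of anti-de Sitter space. Their mass, angular momentum and angular velocity are bounded independently of the central density. As this density diverges, the stars converge along subsequences to solutions with a null curvature singularity of zero area, so the limit is not a regular black hole. The main step is an inequality between the size of a sphere and the angular momentum inside it, which prevents the formation of an extremal throat.

## I. Introduction

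Boson stars are regular, self-gravitating lumps of a complex scalar field whose phase rotates in time. With a negative cosmological constant they occur even for a free massless field, as non-linear continuations of the normal modes of anti-de Sitter (AdS) space.

Some of these solutions have very little symmetry. Hartmann, Kleihaus, Kunz and List [1] found a five dimensional ansatz that is invariant under only one Killing vector and yet reduces the field equations to ordinary differential equations. Dias, Horowitz and Santos [2] used it to construct AdS boson stars in $D=5$, and their perturbative solutions were extended to higher odd dimensions in [3]. Stotyn, Leonard, Oltean, Henderson and Mann [4] then followed the nodeless family numerically in $D=5,7,9,11$. They reported that the central density is unbounded along the family and that the mass, angular momentum and angular velocity oscillate about finite values. They interpreted the divergence of the central curvature as the formation of a black hole.

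The rigorous literature covers other regimes. Bizoń and Wasserman [5] constructed spherical, asymptotically flat boson stars by shooting. Chruściel, Delay, Klinger, Kriegl, Michor and Rainer [6] obtained small-amplitude AdS boson stars, including rotating ones, from the implicit function theorem. We know of no proof of existence for the large solutions of [2,4]. Continuation to arbitrary density is not automatic. Numerically, the analogous family in $D=3$ ends on an extremal horizon at finite central density [7], and a Gauss-Bonnet term also truncates the $D=5$ family [8].

In this paper we prove existence for all central densities, in all odd $D\ge5$ and for all radial excitations (Theorem 1). We also bound the charges uniformly and show that no horizon of non-zero area forms at infinite density, which corrects the interpretation given in [4] (Theorem 2). We do not prove the damped oscillations.

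Several ingredients have precedents. Degree theory was applied to cohomogeneity one Einstein metrics in [9], and a mass function for squashed spheres appears in [10]. Our key inequality belongs to the class of size–charge and size–angular momentum inequalities [11], and the compactness bound it leads to is of Buchdahl type [12].

Section II reduces the field equations to an autonomous system, and section III treats the two boundaries. Section IV contains the a priori estimates. The theorems are stated and proved in section V, and section VI lists what remains open.

## II. Setup

Let $D=n+2$ with $n\ge3$ odd, and let $\vec\Pi$ take values in $\mathbb C^{(n+1)/2}$. The action is

$$
S=\frac1{16\pi}\int d^Dx\sqrt{-\mathbf g}\left(\mathrm{Scal}+\frac{n(n+1)}{\ell^2}-2|\nabla\vec\Pi|^2\right).
$$

We set $\ell=1$ except where it is displayed. The field equations are $\nabla^2\vec\Pi=0$ and

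$$
\mathrm{Ric}_{ab}+(n+1)\mathbf g_{ab}=\partial_a\vec\Pi^*\cdot\partial_b\vec\Pi+\text{c.c.}\tag{2.1}
$$

We use the ansatz of [1–4], with proper distance $s$ as the radial coordinate:

$$
\mathbf g=-N^2dt^2+ds^2+r^2\left[h\,(d\chi+A-\Omega\,dt)^2+g_{\mathbb{CP}}\right],\qquad \vec\Pi=\Pi\,e^{-i\omega t}\vec z.\tag{2.2}
$$

Here $\vec z$ ranges over the unit sphere $S^n$, whose round metric is $(d\chi+A)^2+g_{\mathbb{CP}}$, and $N,r,h,\Omega,\Pi$ depend only on $s$. A prime denotes $d/ds$. The metric functions of [4] are $f=r'^2$ and $g=N^2/f$. We do not assume that $r$ is monotonic.

The solution is invariant under $K=\partial_t+\omega\partial_\chi$. Where $\Pi\Pi'\ne0$, this vector spans the kernel of $d\vec\Pi$. Two pointwise proportional Killing fields have a constant ratio, so for non-constant $\Pi$ the multiples of $K$ are the only Killing fields that preserve the scalar field.

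Define $W=\omega-\Omega$, the fibre radius $a=r\sqrt h$, the area radius $R=rh^{1/2n}$, and $V=NR^n$. With $\mathcal Lu=V^{-1}(Vu')'$ and $T=a^2W'^2/2N^2$, the equations of motion are

$$
\begin{aligned}
\mathcal L\log N&=n+1+T+2\Pi^2W^2/N^2,\\
\mathcal L\log a&=n+1+(n-1)h/r^2-T-2\Pi^2/a^2,\\
\mathcal L\log r&=n+1+(n+1-2h-2\Pi^2)/r^2,\\
(Va^2W'/N^2)'&=4V\Pi^2W/N^2,\\
\mathcal L\Pi&=\left(a^{-2}+(n-1)r^{-2}-W^2/N^2\right)\Pi,
\end{aligned}
$$

together with the radial constraint (2.10) below.

To make the system scale invariant, let $d\tau=ds/R$, denote $d/d\tau$ by a dot, and put

$$
\lambda=\frac{(n+1)R^2}{\ell^2},\quad \beta=R',\quad \nu=\frac{RN'}N,\quad v=\frac{RW}N,\quad j=\frac{a^2W'}N,\quad \varphi=\tfrac12\log h .
$$

We also use the abbreviations

$$
\begin{gathered}
\kappa=h^{1/n-1},\qquad \mu^2=h^{1/n}(n-1+h^{-1}),\qquad \sigma=(n-1)h^{1/n}(n+1-h),\\
\gamma=\nu+(n-1)\beta,\qquad E=\tfrac{n-1}{n}\dot\varphi^2+2\dot\Pi^2 .
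\end{gathered}
$$

For every $h>0$ we have $\mu^2\ge n$ and $\sigma\le n(n-1)$. The equations become

$$\dot\lambda=2\beta\lambda,\tag{2.3}$$
$$\dot\nu+\gamma\nu=\lambda+\tfrac12\kappa j^2+2v^2\Pi^2,\tag{2.4}$$
$$n(\dot\beta+\gamma\beta)=n\lambda+\sigma-\tfrac12\kappa j^2-2\mu^2\Pi^2,\tag{2.5}$$
$$\ddot\varphi+\gamma\dot\varphi=h^{1/n}(h-1)\left(n+1+2\Pi^2/h\right)-\tfrac12\kappa j^2,\tag{2.6}$$
$$\ddot\Pi+\gamma\dot\Pi=(\mu^2-v^2)\Pi,\tag{2.7}$$
$$\dot j=-n\beta j+4v\Pi^2,\tag{2.8}$$
$$\dot v=(\beta-\nu)v+\kappa j.\tag{2.9}$$

This is an analytic autonomous system for the *state* $(\lambda,\beta,\nu,j,v,\varphi,\dot\varphi,\Pi,\dot\Pi)\in\mathbb R^9$. The constraint is

$$
\mathcal C\equiv2n\beta\nu+n(n-1)\beta^2-n\lambda-\sigma+\tfrac12\kappa j^2-E-2(v^2-\mu^2)\Pi^2=0,\tag{2.10}
$$

and differentiation gives $\dot{\mathcal C}=-2\gamma\,\mathcal C$.

Combining (2.5) with (2.10) in two ways gives the Raychaudhuri equation and the Hamiltonian constraint:

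$$n\dot\beta=n\beta\nu-E-2v^2\Pi^2,\tag{2.11}$$
$$2n\dot\beta=n\lambda+\sigma-\tfrac12\kappa j^2-n(n-1)\beta^2-E-2(v^2+\mu^2)\Pi^2.\tag{2.12}$$

Finally, the Komar quantity $\zeta=\nu-\frac12jv$ and the mass function $m=R^{n-1}(1+R^2-\beta^2)$ obey

$$\dot\zeta+\gamma\zeta=\lambda,\tag{2.13}$$
$$m'=\frac{\beta R^{n-2}}n\left[n(n-1)-\sigma+\tfrac12\kappa j^2+E+2(v^2+\mu^2)\Pi^2\right].\tag{2.14}$$

## III. Boundary Conditions and Physical Charges

### A. Boundary Conditions at the Origin

**Lemma 1.** *For each $(q_0,w,\eta)\in\mathbb R^3$ there is a solution of (2.3)–(2.10) with*

$$
\begin{gathered}
\beta=1+O(R^2),\qquad \nu=O(R^2),\qquad j=O(R^3),\\
v=wR+O(R^3),\qquad \varphi=\eta R^2+O(R^4),\qquad \Pi=q_0\psi,
\end{gathered}
$$

*where $\psi=R+O(R^3)$ solves the linear equation (2.7). It depends analytically on $(q_0,w,\eta)$ and on $\ell^{-2}\ge0$, and the space-time is smooth at $R=0$.*

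*Proof.* Put $x=R^2$ and

$$u=\left(\frac{\beta-1}{x},\ \frac\nu x,\ \frac j{R^3},\ \frac vR,\ \frac\psi R,\ \frac{\dot\psi}R,\ \frac\varphi x,\ \frac{\dot\varphi}x\right).$$

The system takes the form $2x\,du/dx=H(x,u)$ with $H$ analytic. At $x=0$,

$$
\begin{aligned}
H_1&=-2nu_1-u_2+(n+1)\ell^{-2}-2q_0^2u_5^2, & H_2&=(n+1)(\ell^{-2}-u_2),\\
H_3&=-(n+3)u_3+4q_0^2u_4u_5^2, & H_4&=0,\\
H_5&=u_6-u_5, & H_6&=n(u_5-u_6),\\
H_7&=u_8-2u_7, & H_8&=(n+1)(2u_7-u_8).
\end{aligned}
$$

There is a unique zero with $u_4=w$, $u_5=1$, $u_7=\eta$. The eigenvalues of $\partial_uH$ there are $0$, $-2n$, $-(n+1)$ and $-(n+3)$. Since none is positive, the Briot–Bouquet theorem gives a unique analytic solution starting at this zero, and it is analytic in the parameters (compare Proposition 1 of [13]).

As $\tau\to-\infty$ we have $\mathcal C\to0$ and $\gamma\to n-1$, so $\mathcal C\equiv0$. The functions $N$, $W$, $\beta$, $r/R$, $(h-1)/R^2$ and $\psi/R$ are analytic in $R^2$, with $\beta=r/R=1$ at the origin. Hence (2.2) is analytic in the Cartesian coordinates $R\vec z$. ∎

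The parameter $q_0$ is that of [4]. The central energy density is proportional to $q_0^2$.

### B. Asymptotic Boundary Conditions

Let a bar denote division by $R$, and put $\theta=V'/V=\bar\nu+n\bar\beta$. In terms of $s$ the system reads $(1/R)'=-\bar\beta/R$ and

$$
\begin{aligned}
\bar\nu'+\theta\bar\nu&=n+1+\tfrac12\kappa\bar\jmath^2+2\bar v^2\Pi^2,\\
n(\bar\beta'+\theta\bar\beta)&=n(n+1)+(\sigma-2\mu^2\Pi^2)/R^2-\tfrac12\kappa\bar\jmath^2,\\
\varphi''+\theta\varphi'&=h^{1/n}(h-1)(n+1+2\Pi^2/h)/R^2-\tfrac12\kappa\bar\jmath^2,\\
\Pi''+\theta\Pi'&=(\mu^2/R^2-\bar v^2)\Pi,\\
\bar\jmath'&=-(n+1)\bar\beta\bar\jmath+4\bar v\Pi^2/R,\\
\bar v'&=-\bar\nu\bar v+\kappa\bar\jmath/R.
\end{aligned}\tag{3.1}
$$

Let $y=(1/R,\bar\beta-1,\bar\nu-1,\bar\jmath,\bar v,\varphi',\Pi')$. We say that a solution *reaches infinity* if it exists for all large $s$, $y\to0$, and $(\varphi,\Pi)$ converges.

**Lemma 2.**

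*(i) The set $\mathcal U$ of central data with $q_0\ge0$ whose solution reaches infinity is relatively open. The map $F=\lim_{s\to\infty}(\varphi,\psi)$ is defined and continuous on $\mathcal U$.*

*(ii) Suppose a solution reaches infinity with $\varphi,\Pi\to0$. Rescale $t$ so that $N/R\to1$, and work in the frame where $\Omega\to0$. Then, omitting higher powers of $1/r$,*

$$
f=r^2+1+\frac{C_f}{r^{n-1}},\quad g=1-\frac{C_h}{r^{n+1}},\quad h=1+\frac{C_h}{r^{n+1}},\quad \Omega=\frac{C_\Omega}{r^{n+1}},\quad \Pi=\frac{\epsilon}{r^{n+1}}.\tag{3.2}
$$

*(iii) If $F=0$, and $\theta\ge\frac12$ and $\bar v^2\le\frac1{32}$ on $[s_1,\infty)$, then $\psi\neq0$ and $\psi'/\psi<-\frac14$ there. The number of zeros of $\psi$ is finite and locally constant on $F^{-1}(0)$.*

*Proof.* (i) For bounded $(\varphi,\Pi)$, the system has the form $y'=By+O(|y|^2)$ and $(\varphi,\Pi)'=O(|y|)$. The constant matrix $B$ is diagonalizable, with eigenvalues $-1$, $-(n+1)$ and $-2(n+1)$. By Gronwall's inequality, once $|y|$ is small at some $s_0$, we have $|y|\le Ce^{-(s-s_0)}$ thereafter and $(\varphi,\Pi)$ converges. Thus $\mathcal U$ is open and the convergence is locally uniform.

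It follows from (3.1) that $\bar\beta$ and $\bar\nu$ are $1+O(R^{-2})$, and that $N/R$ and $v$ converge. The equation for $\psi$ is $(V\psi')'=V\,O(R^{-2})\psi$ with $V\asymp R^{n+1}$. Volterra iteration gives one solution tending to $1$ and another equal to $R^{-n-1}(1+O(R^{-2}))$, both depending continuously on the background. This proves (i).

(ii) The field $\Pi$ must be a multiple of the second solution. Since $(R^nj)'=4R^n\bar v\Pi^2$, the limit $\mathcal Q=\lim R^nj$ exists. The equation for $\varphi$ has the same form as that for $\psi$, with a source $O(R^{-2n-2})$. Hence $\varphi=\frac12C_hR^{-n-1}+O(R^{-n-3})$.

Equation (2.14) now shows that $m$ has a limit $m_\infty$, and (2.11) gives $N=\beta(1+O(R^{-2n-2}))$. Substituting $r=Re^{-\varphi/n}$ and integrating $W'=\kappa jN/R^2$ gives (3.2), with

$$\omega=\lim v,\qquad C_f=\tfrac{n+1}nC_h-m_\infty,\qquad C_\Omega=\mathcal Q/(n+1).$$

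(iii) Let $\Psi=\psi(\psi'+\psi/4)$ and consider a zero of $\Psi$ in $[s_1,\infty)$. Either $\psi=0$ and $\Psi'=\psi'^2>0$, or $\psi'=-\psi/4\neq0$ and

$$\Psi'=\psi^2\left(\tfrac\theta4-\tfrac1{16}+\tfrac{\mu^2}{R^2}-\bar v^2\right)>0 .$$

So once $\Psi\ge0$, it is positive afterwards. But $\psi'/\psi\to-(n+1)$, so $\Psi<0$ throughout.

By (i), the same $s_1$ works for all nearby zeros of $F$. On $(0,s_1)$ the zeros of $\psi$ are simple and stay away from the origin, so their number is locally constant. ∎

The estimates in this proof depend only on a bound for $(\varphi,\Pi)$ and on a radius at which $|y|$ is small. For a family of solutions in which these are uniform, $m_\infty$, $\mathcal Q$, $\omega$ and $\epsilon$ are bounded and depend continuously on the solution.

### C. Physical Charges

The conditions (3.2) are those of [2,4]. The mass and angular momentum computed there become

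$$
\begin{aligned}
M&=\frac{|S^n|}{16\pi}\big((n+1)C_h-nC_f\big)=\frac{n|S^n|}{16\pi}\,m_\infty,\\
J&=\frac{|S^n|}{16\pi}(n+1)C_\Omega=\frac{|S^n|}{16\pi}\,\mathcal Q .
\end{aligned}
$$

Thus $j/16\pi$ is the angular momentum inside a sphere divided by its area.

By a *$k$-node star* we mean a solution from Lemma 1 with $q_0\ge0$, $w>0$ and $F=0$, for which $\psi$ has exactly $k$ zeros in $0<s<\infty$.

## IV. Analytic Construction

We shall find zeros of $F$ by a degree argument, which requires compactness. Fix $k$. Throughout this section, $c$ and $C$ are positive constants that depend only on $n$, $k$ and any radius named in the statement. They never depend on $q_0$.

**Lemma 3.** *Every star satisfies $v>0$, $j\ge0$, $\nu\ge\frac12jv$, $h\ge1$ and $0<\beta\le\sqrt{1+R^2}$.*

*Proof.* While $W>0$, the function $R^nj$ is non-decreasing from zero, so $W'\ge0$. This gives the first two claims. Equation (2.13) gives $\zeta\ge0$. The function $\varphi$ vanishes at both ends, and (2.6) excludes a negative minimum.

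By (2.11), $\beta/N$ is non-increasing. It tends to $1$ at infinity, so $\beta>0$. Then (2.14) gives $m\ge0$. ∎

The next estimate is the basic one. Define

$$
j_e(\lambda)^2=\max_{h>0}G(h),\qquad G(h)=\frac{2(n\lambda+\sigma)}{\kappa}=2n\lambda h^{1-1/n}+2(n-1)h(n+1-h).
$$

The function $G$ is concave, and $j_e$ is continuous and non-decreasing. Evaluating $G$ at $h=\frac{n+1}2$ and using $n\ge3$ gives

$$
j_e^2\ge2n\lambda+\tfrac12(n-1)(n+1)^2>\frac{4n}{n-1}(\lambda+n-1).\tag{4.1}
$$

**Lemma 4.** *Every star satisfies*

$$Y\equiv j+2\sqrt n\,\beta<j_e(\lambda).\tag{4.2}$$

*Proof.* At the origin $Y=2\sqrt n$, which is less than $j_e(0)$ by (4.1). Combining (2.8) and (2.12) with $v^2+\mu^2\ge2\sqrt n\,v$ eliminates the scalar field:

$$
\sqrt n\,\dot Y\le n\lambda+\sigma-\tfrac12\kappa j^2-n(n-1)\beta^2-n^{3/2}\beta j .
$$

Suppose there is a first point where $Y=j_e$. There $0\le j<j_e$. The definition of $j_e$ gives $\kappa/2\ge(n\lambda+\sigma)/j_e^2$. Using $\sigma\le n(n-1)$ and (4.1), we find

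$$
\begin{aligned}
n\lambda+\sigma-\tfrac12\kappa j^2&\le n(\lambda+n-1)\frac{j_e^2-j^2}{j_e^2}<\frac{n-1}4(j_e^2-j^2)\\
&=(n-1)\sqrt n\,\beta j+n(n-1)\beta^2 .
\end{aligned}
$$

Therefore $\dot Y<-\beta j\le0$. Since $j_e$ is non-decreasing along the solution, this cannot happen at a first contact. ∎

**Lemma 5.** *For each $R_1$, the states of all $k$-node stars with $R\le R_1$ lie in a bounded subset of $\mathbb R^9$.*

*Proof.* Lemmas 3 and 4 bound $\beta$ and $j$. The origin is at $\tau=-\infty$, so we may integrate (2.12) over $I=[\tau-1,\tau]$ to obtain

$$\int_I\left[E+2n\Pi^2+n(n-1)-\sigma\right]d\tau\le C .$$

Each of $E$, $\Pi^2$ and $n(n-1)-\sigma$ is non-negative, and $\sigma\to-\infty$ as $h\to\infty$. So $\Pi$ and $\varphi$ are bounded at some point of $I$. The bound on $\int_IE$ then bounds them on all of $I$.

Adding (2.4) and (2.11) gives

$$\frac d{d\tau}(\nu+n\beta)=\nu(\beta-\nu)+\lambda+\tfrac12\kappa j^2-E .$$

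The right side is negative when $\nu$ is large, so $\nu\le C$. The constraint (2.10) now bounds $E$.

Finally, (2.9) gives $\dot v\le C(v+1)$. If $v(\tau)$ is large, then $v$ is large on all of $I$. On $I$ we have

$$\frac d{d\tau}(P\dot\psi)+P(v^2-\mu^2)\psi=0,\qquad 1\le P=\exp\int_{\tau-1}\gamma\le C .$$

By Sturm comparison, $\psi$ would have more than $k$ zeros. Hence $v\le C$. ∎

Let $\mathcal X\subset\mathbb R^9$ be the closure of the set of all states of all $k$-node stars. It is invariant under the flow, and each part $\mathcal X\cap\{\lambda\le\lambda_1\}$ is compact. The constraint and the non-strict forms of Lemmas 3 and 4 hold on $\mathcal X$.

We next exclude an infinitely long throat, which is how the $D=3$ family ends. The idea is that a throat saturates (4.2), whereas a solution entering a throat must approach equality from the forbidden side.

**Lemma 6.** *We have $\beta>0$ on $\mathcal X$. In particular, $\beta\ge c$ for $R\le R_1$ on all $k$-node stars.*

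*Proof.* We first classify the points of $\mathcal X$ with $\beta=0$. Along the orbit of such a point, $\beta\ge0$ and $\dot\beta\le\nu\beta$. So $\beta$ vanishes at all later times, and by analyticity at all times. The orbit has constant $\lambda$, so it is bounded and defined for all $\tau\in\mathbb R$.

Equation (2.11) gives $E=v\Pi=0$, and then (2.7) gives $\Pi=0$. Hence $h$ and $j$ are constant. Equations (2.5) and (2.6) reduce to

$$\tfrac12\kappa j^2=n\lambda+\sigma=(n+1)h^{1/n}(h-1).$$

These imply $\lambda=h^{1/n}(2h-n-1)$, which is the equation $G'(h)=0$, and also $j^2=G(h)$. Therefore

$$j=j_e,\qquad h\ge2,\qquad \kappa\le2^{-2/3}<\tfrac23,\qquad \lambda\le\tfrac12\kappa j^2 .$$

The only bounded non-negative solution of (2.4) on $\mathbb R$ is the constant with $\nu^2=\lambda+\frac12\kappa j^2$. The only bounded solution of (2.9) is then $v=\kappa j/\nu$. So the point is an equilibrium, which we call a *throat*. (It describes the near-horizon geometry of an extremal Myers-Perry(-AdS) black hole.) Since $\frac12\kappa j^2\le\nu^2\le\kappa j^2$ and $n\ge3$, a throat satisfies

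$$Y=j_e,\qquad v^2<\tfrac43,\qquad 2\nu/\sqrt n<j .\tag{4.3}$$

Now suppose that $\mathcal X$ contains a throat, with $\lambda=\lambda_*$. By compactness and (4.3), there is a $\delta\in(0,1)$ such that

$$v^2\le2,\qquad j-2\nu/\sqrt n\ge\delta\qquad\text{on }\ \mathcal X\cap\{\lambda\le\lambda_*+1,\ \beta\le\delta\}.\tag{4.4}$$

Choose stars and times $\tau_i$ at which their states converge to the throat. Each star starts at $\beta=1$, so we can translate $\tau$ to make $\tau=0$ the last time before $\tau_i$ at which $\beta=\delta$.

A subsequence converges to an orbit in $\mathcal X$ with $\beta(0)=\delta$. This orbit cannot reach an equilibrium in finite time, so $\tau_i\to\infty$. It therefore lies in the set (4.4) for all $\tau\ge0$.

We claim that $\dot\Pi^2\ge(n-2)\Pi^2$ on this half-orbit. Where $\Pi\neq0$, the ratio $p=\dot\Pi/\Pi$ satisfies

$$\dot p=\mu^2-v^2-p^2-\gamma p\ge n-2-p^2-\gamma p,\qquad 0\le\gamma\le C .$$

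If $p>-\sqrt{n-2}$ at some time, then $p$ eventually stays above a positive constant. This makes $\Pi$ unbounded, which is impossible, and the claim follows.

Since $n-2\ge n/4$, we conclude that

$$\dot\Pi^2+v^2\Pi^2\ge\left(\tfrac n4+v^2\right)\Pi^2\ge\sqrt n\,v\Pi^2 .$$

We now compute $\dot Y$ from (2.8) and (2.11):

$$
\dot Y\le-n\beta\left(j-\frac{2\nu}{\sqrt n}\right)+4v\Pi^2-\frac4{\sqrt n}\left(\dot\Pi^2+v^2\Pi^2\right)\le-n\delta\beta .
$$

As $Y\ge0$, the integral $\int_0^\infty\beta\,d\tau$ is finite. So the orbit accumulates at a throat, where $Y-j_e=0$. But $Y-j_e$ is non-positive at $\tau=0$, strictly decreasing there, and non-increasing afterwards. This is a contradiction. ∎

It remains to control large radii and the central data.

**Lemma 7.** *For $R\ge1$, every $k$-node star satisfies $\bar\beta\ge c$, $|\varphi|+|\Pi|\le C$ and $|y|\le CR^{-c}$.*

*Proof.* By Lemmas 5 and 6, only large $R$ is at issue. For $R\ge1$ we have $\bar\beta\le\sqrt2$. The first equation of (3.1) then gives $\bar\nu'\ge1$ wherever $\bar\nu\le\frac12$. Hence $\theta\ge\bar\nu\ge\frac12$ for $R\ge3$.

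Using $jv\le2\nu$ and $\kappa\le1$ in the last equation of (3.1) gives

$$(\bar v^2)'\le-2\bar\nu\left(\bar v^2-2/R^2\right).\tag{4.5}$$

Lemma 5 bounds $\bar v$ at $R=12$, and $R$ grows at most exponentially in $s$. So there is a fixed radius $R_1\ge12$, reached at $s=s_1$, beyond which $\bar v^2\le\frac1{32}$.

Lemma 2(iii) now shows that on $[s_1,\infty)$ we have $|\Pi|\le C$, $\Pi\Pi'\le0$ and

$$(V\Pi\Pi')'=V\left[\Pi'^2+(\mu^2/R^2-\bar v^2)\Pi^2\right]\ge\tfrac1{32}V\Pi^2 .$$

Consequently $\int_{s_1}^\infty V\Pi^2ds\le CN(s_1)$. Since $N$ increases and $(R^nj)'=4R^n\bar v\Pi^2$, it follows that $R^nj\le C$. Thus $j$ is bounded everywhere. At a maximum of $\varphi$, equation (2.6) gives $2(n+1)h(h-1)\le j^2$, so $h\le C$.

With these bounds, (3.1) gives

$$\theta'+\theta^2=(n+1)^2+2\bar v^2\Pi^2+O(R^{-2}),\qquad \bar\beta'+\theta\bar\beta=n+1+O(R^{-2}).$$

The first equation bounds $\theta$ above. The second, with Lemma 6, then gives $\bar\beta\ge c$.

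So $1/R$ and $\bar\jmath$ decay exponentially in $s-s_1$, with uniform constants. The same follows in turn for $\bar v$ from (4.5), for $\theta-(n+1)$ and $\bar\beta-1$ from the last display, and for $\varphi'$ and $\Pi'$ from (3.1). Since $R\le R_1e^{\sqrt2(s-s_1)}$, we obtain $|y|\le CR^{-c}$. ∎

**Lemma 8.** *Let $L=\max(q_0,w,\sqrt\eta)$ for a $k$-node star. If $L\ge C$, then $q_0\ge cL$ and $w\ge cL$.*

*Proof.* Note that $\eta\ge0$ because $h\ge1$. The rescaling

$$(R,\ell,q_0,w,\eta)\mapsto(LR,\,L\ell,\,q_0/L,\,w/L,\,\eta/L^2)$$

leaves the orbit in $\mathbb R^9$ unchanged. Take any sequence of stars with $L\to\infty$. By Lemma 1, a subsequence of the rescaled solutions converges to one with $\ell^{-2}=0$ and $\max(q_0,w,\sqrt\eta)=1$. Its orbit lies in $\mathcal X\cap\{\lambda=0\}$, so it is bounded for all $\tau$ and has $\beta\ge c$. It suffices to show that this limit has $q_0>0$ and $w>0$.

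If $q_0=0$, then $\Pi=j=\nu=0$. In the case $w>0$, the equation $\dot v=\beta v$ makes $v$ unbounded. In the case $\eta>0$, equation (2.6) makes $\varphi$ increasing, so that eventually $\ddot\varphi+\gamma\dot\varphi\ge c$ and $\varphi$ is unbounded. Hence $q_0>0$.

If $w=0$, then $v=j=0$. Equation (2.7) then makes $\Pi$ increasing and unbounded in the same way. Hence $w>0$. ∎

## V. Results and Discussion

**Theorem 1.** *Let $D\ge5$ be odd and let $k\ge0$ be an integer. There is a connected set of $k$-node stars that contains the AdS normal mode of frequency $\omega\ell=D+2k$, and on which $q_0$ takes every value in $[0,\infty)$. Each member with $q_0>0$ is a smooth horizonless solution on $\mathbb R^D$. It satisfies (3.2), has $M,J>0$, and is invariant under exactly one Killing field up to scale.*

*Proof.* Let $Z_k\subset\mathcal U$ be the set of central data of $k$-node stars. For $w=0$ we have $v\equiv0$ and $\psi$ is increasing, so $F\ne0$. Together with Lemma 2(iii), this shows that $Z_k$ is open and closed in $F^{-1}(0)$.

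*Compactness.* Fix $Q>0$ and take a sequence in $Z_k\cap\{q_0\le Q\}$. By Lemma 8, a subsequence converges in $\mathbb R^3$. By Lemmas 1, 5 and 6, the corresponding solutions converge on every bounded interval of $R$. The estimates of Lemma 7 pass to the limit, so the limiting data lie in $\mathcal U$. By continuity of $F$, they lie in $Z_k$. Hence $Z_k\cap\{q_0\le Q\}$ is a compact subset of $\mathcal U$.

*The degree at $q_0=0$.* Here $\Pi=j=0$. By (2.6), $\varphi$ is strictly monotonic if $\eta\ne0$, so the first component of $F$ has the sign of $\eta$. For $\eta=0$ the metric is AdS, with $R=\sinh s$, $N=\cosh s$ and $\omega=w$. In this case

$$
\psi=\tanh s\;{}_2F_1\!\left(\tfrac{1+w}2,\tfrac{1-w}2;\tfrac{n+3}2;\tanh^2s\right),\qquad
\psi(\infty)=\frac{\Gamma(\frac{n+3}2)\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{D+w}2)\,\Gamma(\frac{D-w}2)} .
$$

The positive zeros of $\psi(\infty)$ are the simple zeros $w_k=D+2k$. At $w=w_k$, the function $\psi$ is a positive function times a Jacobi polynomial of degree $k$, and has $k$ nodes.

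Thus $Z_k\cap\{q_0=0\}$ is the single point $(0,w_k,0)$. On the boundary of a small, thin rectangle around it, $F(0,\cdot)$ is linearly homotopic through non-vanishing maps to $(\eta,\pm(w-w_k))$. Its local degree is therefore $\pm1$.

*Continuation.* We use the Leray–Schauder principle [14] in the following form. Let $\mathcal O\subset[0,Q]\times\mathbb R^2$ be bounded and relatively open. Let $F$ be continuous on $\overline{\mathcal O}$, without zeros on the relative boundary, and of non-zero degree on the slice $q_0=0$. Then $\mathcal O$ contains a connected set of zeros meeting both $q_0=0$ and $q_0=Q$.

By compactness, we can choose a neighbourhood $\mathcal O$ of $Z_k\cap\{q_0\le Q\}$ whose closure lies in $\mathcal U$ and contains no other zeros. So the component of $Z_k$ through $(0,w_k,0)$ reaches every $Q$.

Positivity of $M$ and $J$ follows from (2.14) and (2.8). There is no horizon because $N>0$ everywhere, so outgoing radial light rays reach infinity from every point. The statement on Killing fields was shown in section II. ∎

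The second theorem applies to all $k$-node stars, whether or not they lie on this connected set.

**Theorem 2.** *Let $D\ge5$ be odd and let $k\ge0$.*

*(a) There are constants $c,C>0$, depending only on $D$ and $k$, such that every $k$-node star satisfies*

$$M,\ J,\ \omega,\ |\epsilon|,\ |\Pi|\le C,\qquad 1\le h\le C,\qquad c\,(1+R^2)\le|\nabla R|^2\le1+R^2 .$$

*(b) Every sequence of $k$-node stars with $q_0\to\infty$ has a subsequence that converges smoothly on compact subsets of $0<R<\infty$. The limit is a solution obeying (3.2) and the bounds in (a). Its $M$, $J$ and $\omega$ are positive and are the limits of those of the stars. Near $R=0$ it satisfies, for some $c',C'>0$,*

$$N\le C'R,\qquad 0\le m\le2R^{n-1},\qquad c'R^{-4}\le\mathrm{Ric}_{ab}\mathrm{Ric}^{ab}\le C'R^{-4}.\tag{5.1}$$

*Every point of the limit can send a light signal to infinity, and there is no $C^2$ extension across $R=0$.*

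*Proof.* Since $|\nabla R|^2=\beta^2$, part (a) follows from Lemmas 3, 5, 6 and 7 and the remark after Lemma 2. By the same results, $R$ is a regular coordinate, a subsequence converges on $R>0$, and the charges and the normalization of $N$ pass to the limit.

For (5.1) we need a lower bound on $v$. By Lemma 8, the rescaled central data lie in a compact set on which $w$ is bounded below. Lemma 1 then gives $v\ge c$ at a radius comparable to $1/q_0$.

For $R\le1$ we have $\gamma\ge c$, and $\lambda$ is increasing. So (2.13) gives $\zeta\le C\lambda$, and $\zeta\le\beta$ inside a fixed radius $R_0$. Write (2.9) as

$$\dot v=(\beta-\zeta)v+j\left(\kappa-\tfrac12v^2\right).$$

For $R\le R_0$, this shows that $v$ cannot decrease while $v^2\le2\kappa$, and $\kappa\ge c$ by (a). Hence the limit has $v\ge c$ on $0<R\le R_0$. Since $W\le\omega$, we obtain $N=RW/v\le CR$. The bound on $m$ follows from its definition and Lemma 3.

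Next we show that $\Pi^2+\dot\Pi^2$ is bounded below near $R=0$. If it were not, translates of the limit would converge to a complete bounded orbit in $\mathcal X$ with $\lambda=\Pi=\zeta=0$ and $v\ge c$. On this orbit $\dot j=-n\beta j$ with $\beta\ge c$, so boundedness as $\tau\to-\infty$ forces $j=0$. Then $\nu=0$ and $\dot v=\beta v$, which makes $v$ unbounded, a contradiction.

Let $\Sigma_{ab}$ denote the right side of (2.1). Its trace is $O(R^{-2})$, and

$$\Sigma_{ab}\Sigma^{ab}=\frac4{R^4}\left[\dot\Pi^4+(n-1)h^{2/n}\Pi^4+(\kappa-v^2)^2\Pi^4\right].$$

This proves the curvature estimate and excludes a $C^2$ extension. Since $\Pi\not\equiv0$ and $v>0$, equations (2.14) and (2.8) give $M,J>0$, and $\omega\ge W>0$. Finally, $N>0$ for $R>0$, so outgoing radial light rays reach infinity. ∎

The lower bound on $|\nabla R|^2$ says that the spheres of symmetry stay a definite distance from being marginally trapped, however dense the star. No horizon of non-zero area can therefore form along the family.

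The limit has positive total mass, but the mass function vanishes at the singularity. Radial light rays obey $dt=\pm ds/N$ and have affine parameter $\int N\,ds$. Since $s\asymp R$ and $N\le C'R$, they reach $R=0$ at finite affine parameter and infinite $t$. The singularity is thus null in the $(t,s)$ plane.

The hypothesis $D\ge5$ is essential to the argument. It enters through (4.1) and (4.3), which together exclude the extremal endpoint found numerically in $D=3$ [7].

## VI. Conclusions

We have proved that the single Killing vector boson stars, previously known at large amplitude from numerical work in $D=5,7,9,11$ [2,4], exist at every central density in all odd $D\ge5$. The same holds for each of their radial excitations. At fixed dimension and node number their charges are uniformly bounded, and their infinite density limits have a singular centre of zero area in place of a regular horizon.

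Three further questions are not settled here. The degree argument does not show that $q_0$ determines a $k$-node star uniquely. Convergence at infinite density is established only along subsequences, and we have not proved the damped oscillations seen in [2,4]; the natural next step is to decide whether the orbit of a singular limit tends to an equilibrium of (2.3)–(2.10) as $R\to0$. Finally, our results concern equilibrium configurations and do not address stability or collapse under perturbations.
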